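\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\def\Hol{\mathop{\rm Hol}\nolimits}
\def\Id{\mathop{\rm Id}\nolimits}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathcal H}}

\title[The spectrum of weighted rotations on $\Hol(\D)$]{The spectrum of weighted composition operators on $\Hol(\D)$ induced by aperiodic rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the spectrum of the operator
\[Tf(z)=m(z)f(\beta z)\quad (z\in\D)\]
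on the Fr\'echet space $\Hol(\D)$, for every weight $0\neq m\in\Hol(\D)$ and every $\beta\in\T$ which is not a root of unity. If $m$ has a zero, then $\sigma(T)$ is an open disc of explicit, possibly infinite, radius. If $m$ has no zero, then $\sigma(T)=m(0)\Sigma_\beta$, where $\Sigma_\beta\subset\T$ is the spectrum of the unweighted rotation. No diophantine condition is needed, although $T$ need not be similar to a multiple of that rotation. The Waelbroeck spectrum is always the closure of the spectrum, which answers a question of Arendt, Bernard, C\'elari\`es and Chalendar. These results are the scalar case of a complete description of the spectrum for matrix-valued weights in terms of Lyapunov exponents.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}
The spectral theory of weighted composition operators induced by automorphisms of the unit disc $\D$ goes back to Kamowitz \cite{Ka78}, who worked in the disc algebra. For Banach spaces of analytic functions we refer to the monograph \cite{CM95} by Cowen and MacCluer, and to Dong et al. \cite{DGZ} and Kitover and Orhon \cite{KO} for recent results on rotations. On the Fr\'echet space $\Hol(\D)$ of all holomorphic functions on $\D$, small divisors enter the picture and the spectrum need not be closed.

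Let $\beta$ belong to the unit circle $\T$, let $0\neq m\in\Hol(\D)$, and consider
\[ T:\Hol(\D)\to\Hol(\D),\qquad (Tf)(z)=m(z)f(\beta z).\]
The \emph{spectrum} $\sigma(T)$ consists of those $\lambda\in\C$ for which $\lambda\Id-T$ is not bijective. On its complement $\rho(T)$ we put $R_\lambda=(\lambda\Id-T)^{-1}$. A point lies outside the \emph{Waelbroeck spectrum} $\sigma_W(T)$ if it has a neighbourhood $V\subset\rho(T)$ such that $\{R_wg:w\in V\}$ is bounded for each $g$. We are concerned with the case where $\beta$ is \emph{aperiodic}, i.e. not a root of unity. Let
\[ M_r=\exp\left(\frac1{2\pi}\int_0^{2\pi}\log|m(re^{it})|\,dt\right),\qquad M_1=\sup_{0<r<1}M_r\in(0,\infty].\]
Arendt, Bernard, C\'elari\`es and Chalendar \cite[Theorems 7.3 and 7.5]{ABCC} proved that $\sigma_W(T)=m(0)\T$ if $m$ has no zero, and that $\sigma_W(T)=\{\lambda\in\C:|\lambda|\leq M_1\}$ otherwise. For the spectrum itself they obtained inclusions and treated the example $m(z)=z$. They left open whether $\sigma_W(T)=\overline{\sigma(T)}$.

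For $m\equiv1$ the operator is diagonal. Its spectrum is
\begin{equation}\label{eq:Sigma}
\Sigma_\beta:=\{\beta^n:n\in\N_0\}\cup\Big\{\zeta\in\T:\liminf_{n\to\infty}|\zeta-\beta^n|^{1/n}<1\Big\},
\end{equation}
a description which is essentially due to Bonet \cite{Bonet}. If $m$ has no zero and $|1-\beta^n|^{1/n}\to1$, then $T$ is similar to $m(0)$ times this diagonal operator; see Chalendar and Oger \cite[Main Theorem (f)]{CO} and also \cite[Theorem 3.7]{ABCC}. For all other aperiodic $\beta$ there are zero-free weights for which no such similarity exists (Example~\ref{ex:liouville}). A diophantine hypothesis on $\beta$ is likewise assumed in Di Vizio's local theory of linear $q$-difference equations with $|q|=1$ \cite{DV}.

Here we determine $\sigma(T)$ for all $m$ and all aperiodic $\beta$. Theorem~\ref{th:scalar} states that
\[ \sigma(T)=\begin{cases}\{\lambda\in\C:|\lambda|<M_1\}&\mbox{if $m$ has a zero in $\D$,}\\ m(0)\Sigma_\beta&\mbox{if $m$ has no zero in $\D$.}\end{cases}\]
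Thus a zero-free weight influences the spectrum only through its value at the origin, however well $\beta$ is approximated by roots of unity. In the first case we also find the codimension of the range of $\lambda\Id-T$. Moreover $\sigma_W(T)=\overline{\sigma(T)}$ (Theorem~\ref{th:W}), so that the two theorems of \cite{ABCC} follow by taking closures.

Our method does not use the commutativity of the values of $m$, and our main result, Theorem~\ref{th:main}, concerns weights with values in the $d\times d$ matrices. Let $\mu_1,\dots,\mu_d$ be the eigenvalues of $m(0)$, and let $L_1(r),\dots,L_d(r)$ be the Lyapunov exponents of the products $m(z)m(\beta z)\cdots m(\beta^{p-1}z)$ on the circle $|z|=r$. Then $\lambda\in\rho(T)$ if and only if $\lambda$ lies in none of the sets $\mu_j\Sigma_\beta$ and
\[ \prod_{j=1}^d\max\big(|\lambda|,e^{L_j(r)}\big)=\prod_{j=1}^d\max\big(|\lambda|,|\mu_j|\big)\quad\mbox{for all }0<r<1.\]
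The study of Lyapunov exponents as functions of $r$ was initiated by Herman \cite{He83}. It was developed by Avila \cite{Av15} and by Avila, Jitomirskaya and Sadel \cite{AJS}, who characterize dominated splittings in these terms. The link between spectra of weighted shifts on Banach spaces and exponential dichotomies is classical \cite{CL99}. These ideas guide Sections~\ref{sec:4} and~\ref{sec:5}. On $\Hol(\D)$, however, the delicate points are those with $|\lambda|=|\mu_j|$, where there is no dichotomy. We reach them by studying the finite sections of $T$ as functions of the spectral parameter (Section~\ref{sec:2}). The small divisors then occur only in one explicit determinant, which is estimated in Section~\ref{sec:3}.

\section{Finite sections and the Waelbroeck spectrum}\label{sec:2}
In Sections~\ref{sec:2}--\ref{sec:5} we fix $d\in\N$ and a holomorphic map $m:\D\to\C^{d\times d}$, and we let $(Tf)(z)=m(z)f(\beta z)$ act on $\HH:=\Hol(\D,\C^d)$. The eigenvalues of $m(0)$ are listed with multiplicities so that $|\mu_1|\geq\dots\geq|\mu_d|$. Vectors carry the Euclidean norm and matrices the operator norm. We write $\widehat f(n)$ for Taylor coefficients and $w-T$ for $w\Id-T$. In the present section $\beta\in\T$ is arbitrary.

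The subspace $z^N\HH$ is invariant under $T$. Let $T_N$ be the induced operator on $\HH/z^N\HH$, which we identify with $\C^{dN}$ by means of the first $N$ Taylor coefficients. It is a lower triangular block matrix whose $(n,k)$ block is $\beta^k\widehat m(n-k)$ for $0\leq k\leq n<N$. Hence
\begin{equation}\label{eq:det}
D_N(w):=\det(w-T_N)=\prod_{j=1}^d\prod_{k=0}^{N-1}(w-\beta^k\mu_j).
\end{equation}
Let $E:=\{\beta^k\mu_j:k\in\N_0,\ 1\leq j\leq d\}$. For $w\notin E$ the operator $w-T$ is bijective on formal power series. In particular, there is a unique formal matrix series $F(w,z)=\sum_{n\geq0}F_n(w)z^n$ with
\begin{equation}\label{eq:F}
wF(w,z)-m(z)F(w,\beta z)=I.
\end{equation}
Note that $w\notin E$ implies $\beta^{-k}w\notin E$ for $k\in\N_0$, and that
\begin{equation}\label{eq:shift}
(w-T)(z^kf)=\beta^kz^k(\beta^{-k}w-T)f.
\end{equation}
It follows that, for $0\leq k\leq n<N$,
\begin{equation}\label{eq:block}
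\mbox{the $(n,k)$ block of $(w-T_N)^{-1}$ is }\beta^{-k}F_{n-k}(\beta^{-k}w).
\end{equation}

\begin{lem}\label{lem:crit}
One has $\lambda\in\rho(T)$ if and only if $\lambda\notin E$ and
\begin{equation}\label{eq:crit}
\limsup_{N\to\infty}\|(\lambda-T_N)^{-1}\|^{1/N}\leq1.
\end{equation}
In that case $\lambda\notin\mu_j\Sigma_\beta$ for $j=1,\dots,d$.
\end{lem}
\begin{proof}
Let $\lambda\in\rho(T)$. Then each $\lambda-T_N$ is surjective, so $\lambda\notin E$. By the open mapping theorem $R_\lambda$ is continuous. Thus it maps the bounded set $\{z^kv:k\in\N_0,\ |v|\leq1\}$ to a bounded set. By Cauchy's estimates, for each $0<r<1$ there is $C_r$ such that all blocks of $(\lambda-T_N)^{-1}$ have norm at most $C_rr^{-N}$. This gives (\ref{eq:crit}).

Conversely, assume $\lambda\notin E$ and (\ref{eq:crit}). Let $g\in\HH$ and let $f$ be the unique formal solution of $(\lambda-T)f=g$. Then
\[ |\widehat f(N-1)|\leq\|(\lambda-T_N)^{-1}\|\sum_{k<N}|\widehat g(k)|,\]
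so $\limsup|\widehat f(n)|^{1/n}\leq1$ and $f\in\HH$.

Finally, $(\lambda-\beta^{N-1}\mu_j)^{-1}$ is an eigenvalue of $(\lambda-T_N)^{-1}$. Hence (\ref{eq:crit}) implies $\liminf|\lambda-\beta^n\mu_j|^{1/n}\geq1$. Together with $\lambda\notin E$ this gives the last assertion.
\end{proof}

We can already settle the question on the Waelbroeck spectrum.

\begin{thm}\label{th:W}
For all $\beta\in\T$ and all $m$ one has $\sigma_W(T)=\overline{\sigma(T)}$.
\end{thm}
\begin{proof}
Let $\Omega$ be the interior of $\rho(T)$. We have to show that $\{R_wg:w\in K\}$ is bounded whenever $g\in\HH$ and $K\subset\Omega$ is compact. The Taylor coefficients $f_n(w)$ of $R_wg$ satisfy
\[ (w-\beta^nm(0))f_n(w)=\widehat g(n)+\sum_{k<n}\beta^k\widehat m(n-k)f_k(w),\]
so they are holomorphic on $\Omega$. Since $E\subset\sigma(T)$, the set $K$ does not meet $\overline E$. By compactness, $\|(w-\beta^nm(0))^{-1}\|\leq C$ for all $w\in K$ and $n\in\N_0$. Choose $r_0\in(0,1)$ with $C\sum_{l\geq1}\|\widehat m(l)\|r_0^l\leq1/2$. The recursion yields
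\[ \sum_{n\geq0}|f_n(w)|r_0^n\leq2C\sum_{n\geq0}|\widehat g(n)|r_0^n\qquad(w\in K).\]
So the subharmonic functions $u_n=\frac1n\log|f_n|$ are locally uniformly bounded above on $\Omega$. Also $\limsup u_n\leq0$ pointwise, because $R_wg\in\HH$. By Hartogs' lemma \cite[Theorem 1.6.13]{Ho}, these two properties imply that for each $\varepsilon>0$ one has $u_n\leq\varepsilon$ on $K$ for all large $n$. This is the required boundedness.
\end{proof}

\section{Products of small divisors: diophantine arguments}\label{sec:3}
From now on $\beta=e^{2i\pi\xi}$ is aperiodic. Recall that then
\begin{equation}\label{eq:weyl}
\frac1N\sum_{k<N}h(\beta^kz)\to\frac1{2\pi}\int_0^{2\pi}h(e^{it})\,dt\quad\mbox{uniformly in }z\in\T
\end{equation}
for every continuous function $h$ on $\T$. We need a substitute for a function with a logarithmic singularity. Such questions were studied by Hardy and Littlewood \cite{HL46} and by Driver, Lubinsky, Petruska and Sarnak \cite{DLPS}. The next lemma belongs to this circle of ideas, and we prove it in the form we need.

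Let $\langle x\rangle$ be the distance from $x\in\R$ to $\Z$. If $q<q'$ are consecutive denominators in the continued fraction expansion of $\xi$, and $q\geq2$, then (see \cite{Kh})
\begin{equation}\label{eq:cf}
\langle l\xi\rangle\geq\langle q\xi\rangle\ \mbox{ for }0<l<q',\qquad\langle l\xi\rangle\geq\frac1{2q}\ \mbox{ for }0<l<q.
\end{equation}
Moreover $|\xi-a/q|<q^{-2}$ for some integer $a$ prime to $q$. Therefore
\begin{equation}\label{eq:net}
\mbox{each point of $\T$ is within angle $3\pi/q$ of some $\beta^{-k}$, $0\leq k<q$.}
\end{equation}

\begin{lem}\label{lem:prod}
If $\zeta\in\T\setminus\Sigma_\beta$, then $\frac1N\sum_{k<N}\log|\zeta-\beta^k|\to0$.
\end{lem}
\begin{proof}
Write $\zeta=e^{2i\pi\alpha}$ and $x_k=\langle k\xi-\alpha\rangle$, so that $4x_k\leq|\zeta-\beta^k|\leq2\pi x_k$. The hypothesis implies that $x_k>0$ for all $k$ and that
\[ \varepsilon(N):=\frac1N\max_{k<N}\log\frac1{x_k}\to0.\]
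For $0<\eta<1/2$ let $h_\eta(z)=\log\max(|\zeta-z|,4\eta)$. The mean of $h_\eta$ over $\T$ tends to $0$ as $\eta\to0$, and
\[ 0\leq h_\eta(\beta^k)-\log|\zeta-\beta^k|\leq\log^+(\eta/x_k).\]
In view of (\ref{eq:weyl}) it suffices to prove that
\begin{equation}\label{eq:ui}
\sum_{k<N}\log^+(\eta/x_k)\leq16\eta N+o(N).
\end{equation}
We will use twice that $\sum_{i\geq1}\log^+(c/i)\leq\int_0^c\log(c/x)\,dx=c$ for $c>0$.

Choose consecutive denominators with $q\leq N<q'$ and put $L=N/q$. Cover $\{0,\dots,N-1\}$ by at most $2L$ blocks of $q$ consecutive integers. By (\ref{eq:cf}), the points $k\xi\in\R/\Z$ coming from one block are $\frac1{2q}$-separated.

\emph{Indices with $x_k\geq\frac1{4q}$.} Within one block, the $i$-th such point on either side of $\alpha$ has distance at least $\frac i{4q}$ from $\alpha$. So each block contributes at most $2\sum_{i\geq1}\log^+(4q\eta/i)\leq8q\eta$, and the total is at most $16\eta N$.

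\emph{Indices with $x_k<\frac1{4q}$.} Each block contains at most one of them. List the corresponding values $x_k$ as $y_0\leq y_1\leq\cdots$; there are at most $2L$. Let $\theta=\langle q\xi\rangle$ and $\delta=\min_{k<q}x_k=e^{-q\varepsilon(q)}$. We claim that
\[ y_i\geq\frac{i\delta}{4L}\qquad(i\geq1).\]
Every $k<N$ has the form $k'+lq$ with $0\leq k'<q$ and $0\leq l\leq L$, whence $x_k\geq\delta-L\theta$. If $L\theta\leq\delta/2$, this gives $y_i\geq\delta/2$, and the claim follows since $i\leq2L$. If $L\theta>\delta/2$, we use that the points $k\xi$, $0\leq k<N$, are $\theta$-separated by (\ref{eq:cf}). An arc of length $2y_i$ contains $i+1$ of them, so $2y_i\geq i\theta$, and the claim follows again. Consequently
\begin{align*}
\sum_{i\geq0}\log\frac1{y_i}&\leq N\varepsilon(N)+2L\log\frac1\delta+\sum_{i\geq1}\log^+\frac{4L}i\\
&\leq N\Big(\varepsilon(N)+2\varepsilon(q)+\frac4q\Big).
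\end{align*}
Since $q\to\infty$ as $N\to\infty$, this is $o(N)$, and (\ref{eq:ui}) is proved.
\end{proof}

For $s\geq0$ we put
\[ \Delta_0(s):=\prod_{j=1}^d\max(s,|\mu_j|).\]
We call $s$ \emph{regular} if $s>0$ and $s\neq|\mu_j|$ for all $j$.

\begin{cor}\label{cor:det}
\begin{itemize}
\item[a)] If $s$ is regular, then $|D_N(w)|^{1/N}\to\Delta_0(s)$ uniformly on $|w|=s$.
\item[b)] If $\lambda\neq0$ and $\lambda\notin\mu_j\Sigma_\beta$ for all $j$, then $|D_N(\lambda)|^{1/N}\to\Delta_0(|\lambda|)$.
\end{itemize}
\end{cor}
\begin{proof}
Consider the factors in (\ref{eq:det}) for each $j$ separately. The mean of $z\mapsto\log|w-z\mu_j|$ over $\T$ is $\log\max(|w|,|\mu_j|)$. Apply (\ref{eq:weyl}) when $|w|\neq|\mu_j|$, and Lemma~\ref{lem:prod} with $\zeta=\lambda/\mu_j$ when $|\lambda|=|\mu_j|$.
\end{proof}

\section{Lyapunov exponents of the weight}\label{sec:4}
The powers of $T$ are given by
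\[ (T^pf)(z)=m_p(z)f(\beta^pz),\qquad m_p(z):=m(z)m(\beta z)\cdots m(\beta^{p-1}z).\]
Let $\wedge^kX$ denote the $k$-th exterior power of a matrix $X$, with $\wedge^0X=1$. For $0\leq k\leq d$ and $0\leq r<1$ define
\begin{equation}\label{eq:Mk}
M_r^{(k)}:=\lim_{p\to\infty}\exp\left(\frac1{2\pi p}\int_0^{2\pi}\log\|{\wedge^k}m_p(re^{it})\|\,dt\right).
\end{equation}
The integrals form a subadditive sequence in $p$, so the limit exists and is also the infimum. In the notation of the introduction, $\log M_r^{(k)}$ is the sum of the $k$ largest exponents $L_j(r)$. We set, with $0^0=1$,
\begin{equation}\label{eq:Delta}
\Delta_r(s):=\max_{0\leq k\leq d}M_r^{(k)}s^{d-k}\qquad(s\geq0).
\end{equation}
This is the product $\prod_j\max(s,e^{L_j(r)})$, but only (\ref{eq:Mk}) and (\ref{eq:Delta}) will be used. The spectral radius formula gives $M_0^{(k)}=|\mu_1\cdots\mu_k|$, so for $r=0$ we recover the function $\Delta_0$ of Section~\ref{sec:3}.

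For a square matrix $X$ of any size, with singular values $\tau_1(X)\geq\tau_2(X)\geq\cdots$, let
\[ \Psi(X):=\sum_i\log^+\tau_i(X)=\max_{k\geq0}\log\|{\wedge^k}X\|.\]
A product of $k$ eigenvalues of $X$ is an eigenvalue of $\wedge^kX$. Hence the eigenvalues $x_i$ of $X$ satisfy Weyl's inequality
\begin{equation}\label{eq:eig}
\sum_i\log^+|x_i|\leq\frac1p\Psi(X^p)\qquad(p\in\N).
\end{equation}
Mirsky's inequality \cite{Mi60} states that $\sum_i|\tau_i(X)-\tau_i(Y)|$ is at most the trace norm $\|X-Y\|_{\rm tr}$. Since $\log^+$ is $1$-Lipschitz,
\begin{equation}\label{eq:lip}
|\Psi(X)-\Psi(Y)|\leq\|X-Y\|_{\rm tr}.
\end{equation}

\begin{lem}\label{lem:lyap}
\begin{itemize}
\item[a)] For $s>0$ and $0\leq r<1$,
\[ \lim_{p\to\infty}\frac1{2\pi p}\int_0^{2\pi}\Psi\big(s^{-p}m_p(re^{it})\big)\,dt=\log\Delta_r(s)-d\log s.\]
\item[b)] The functions $M_r^{(k)}$ and $\Delta_r(s)$ are nondecreasing in $r$.
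\item[c)] Let $s_0>0$ and assume that $\Delta_r(s_0)=\Delta_0(s_0)$ for all $r<1$. Then for each $r<1$ one has $\Delta_r(s)=\Delta_0(s)$ for all $s$ in a neighbourhood of $s_0$.
\end{itemize}
\end{lem}
\begin{proof}
a) By Kingman's subadditive ergodic theorem \cite[Theorem 10.1]{Wa82} and the ergodicity of the rotation,
\[ \frac1p\log\|{\wedge^k}m_p(re^{it})\|\to\log M_r^{(k)}\in[-\infty,\infty)\quad\mbox{for a.e. }t.\]
For $r=0$ this holds by definition. So $\frac1p\Psi(s^{-p}m_p(re^{it}))$ tends almost everywhere to $\max_k(\log M_r^{(k)}-k\log s)$. These functions are nonnegative and uniformly bounded, and we may integrate.

b) The function $\log\|{\wedge^k}m_p\|$ is subharmonic or identically $-\infty$. Its circular means are therefore nondecreasing in $r$, convex in $\log r$, and decrease to its value at $0$ as $r\downarrow0$. Since (\ref{eq:Mk}) is both a limit and an infimum, $\log M_r^{(k)}$ inherits these three properties.

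c) Put $c=\Delta_0(s_0)>0$ and $c_k(r)=M_r^{(k)}s_0^{d-k}$. By assumption $c_k\leq c$ on $[0,1)$. If $c_k(0)=c$, then $M_r^{(k)}$ is constant in $r$, by monotonicity. If $c_k(0)<c$, then $c_k<c$ near $0$, and the convexity of $\log c_k$ in $\log r$ gives $c_k(r)<c$ for all $r<1$. So, for fixed $r$ and $s$ near $s_0$, the maximum in (\ref{eq:Delta}) is attained at an index $k$ of the first kind. Hence $\Delta_r(s)\leq\Delta_0(s)$, and b) gives equality.
\end{proof}

\section{The spectrum for matrix-valued weights}\label{sec:5}
We now come to the main result.

\begin{thm}\label{th:main}
Let $\beta\in\T$ be aperiodic and let $m:\D\to\C^{d\times d}$ be holomorphic. Let $T$ act on $\Hol(\D,\C^d)$ by $(Tf)(z)=m(z)f(\beta z)$. A number $\lambda\in\C$ belongs to $\rho(T)$ if and only if both of the following conditions hold.
\begin{itemize}
\item[a)] $\lambda\notin\mu\Sigma_\beta$ for each eigenvalue $\mu$ of $m(0)$.
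\item[b)] $\Delta_r(|\lambda|)=\Delta_0(|\lambda|)$ for all $0<r<1$.
\end{itemize}
\end{thm}

The proof requires three lemmas, one for sufficiency and two for necessity.

\subsection{An upper bound for the resolvents of the finite sections}
Fix $0<r<1$, and let $X_N$ be the $N$-th finite section associated with the weight $z\mapsto m(rz)$. Then $X_N=ST_NS^{-1}$, where $S$ is block diagonal with blocks $r^kI$, $0\leq k<N$. In particular $\det(w-X_N)=D_N(w)$ and
\begin{equation}\label{eq:scale}
\|(w-T_N)^{-1}\|\leq r^{-N}\|(w-X_N)^{-1}\|\qquad(w\notin E).
\end{equation}
As $X_N$ is a compression of an operator on the Hardy space $H^2(\D,\C^d)$, we also have $\|X_N\|\leq K:=\max_{|z|=r}\|m(z)\|$. For unit vectors $u,v\in\C^{dN}$ put
\[ \phi_{u,v}(w):=v^*(w-X_N)^{-1}u.\]
The next proof combines two classical devices: the averaging behind Cartan's identity in Nevanlinna theory, and the comparison of Toeplitz matrices with circulants.

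\begin{lem}\label{lem:prox}
If $s$ is regular, then
\[ \limsup_{N\to\infty}\ \frac1N\sup_{u,v}\frac1{2\pi}\int_0^{2\pi}\log^+|\phi_{u,v}(se^{it})|\,dt\leq\log\frac{\Delta_r(s)}{\Delta_0(s)}.\]
\end{lem}
\begin{proof}
Fix $p\in\N$. For $\omega\in\T$ let $Y=X_N+\omega uv^*$. Then
\[ \det(w-Y)=D_N(w)\big(1-\omega\phi_{u,v}(w)\big).\]
By Jensen's formula and (\ref{eq:eig}), the mean of $\log|\det(w-Y)|$ over $|w|=s$ is at most $dN\log s+\frac1p\Psi(s^{-p}Y^p)$. The mean of $\log|D_N|$ equals $N\log\Delta_0(s)$. Thus
\begin{equation}\label{eq:jensen}
\frac1{2\pi}\int_0^{2\pi}\log|1-\omega\phi_{u,v}(se^{it})|\,dt\leq N\log\frac{s^d}{\Delta_0(s)}+\frac1p\Psi(s^{-p}Y^p).
\end{equation}

We estimate the last term. From $Y^p-X_N^p=\sum_{i<p}Y^i(Y-X_N)X_N^{p-1-i}$ we obtain
\[ \|Y^p-X_N^p\|_{\rm tr}\leq p(K+1)^{p-1}.\]
Write $m_p(rz)=\sum_{l\geq0}B_lz^l$, and let $J$ and $\Pi$ be the nilpotent and the cyclic forward shift on $\C^N$. Then $X_N^p$ is the product of $\sum_lJ^l\otimes B_l$ and the unitary block diagonal matrix with blocks $\beta^{pk}I$. The matrix $\Pi^l-J^l$ has at most $l$ nonzero entries, all equal to $1$. Hence
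\[ \Big\|\sum_l\Pi^l\otimes B_l-\sum_lJ^l\otimes B_l\Big\|_{\rm tr}\leq\sum_ll\,\|B_l\|_{\rm tr}<\infty.\]
Diagonalizing $\Pi$, we see that $\sum_l\Pi^l\otimes B_l$ is unitarily equivalent to the direct sum of the matrices $m_p(r\eta)$ with $\eta^N=1$. So (\ref{eq:lip}) gives
\[ \Psi(s^{-p}Y^p)\leq\sum_{\eta^N=1}\Psi\big(s^{-p}m_p(r\eta)\big)+C,\]
where $C$ does not depend on $N,u,v,\omega$.

Insert this in (\ref{eq:jensen}) and average over $\omega\in\T$. The integrand is bounded above, so Fubini's theorem applies, and the mean of $\log|1-\omega\phi|$ is $\log^+|\phi|$. Now divide by $N$ and let $N\to\infty$. The Riemann sums converge, and the upper limit in the statement is at most
\[ \log\frac{s^d}{\Delta_0(s)}+\frac1{2\pi p}\int_0^{2\pi}\Psi\big(s^{-p}m_p(re^{it})\big)\,dt.\]
It remains to let $p\to\infty$ and to use Lemma~\ref{lem:lyap} a).
\end{proof}

\subsection{From one resolvent point to a circle}
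For $0<r<1$ let $W_r$ be the Banach space of $\C^d$-valued power series with $\|f\|_r:=\sum_n|\widehat f(n)|r^n<\infty$. We use the same notation for matrix-valued series. The operator $T$ acts boundedly on $W_r$.

By (\ref{eq:block}), a single point $\lambda\in\rho(T)$ controls the functions $F_n$ along the orbit $\beta^{-k}\lambda$. At suitable scales this orbit is dense enough to control them on whole circles.

\begin{lem}\label{lem:circle}
Let $\lambda\in\rho(T)$ with $s_0:=|\lambda|>0$. Let $s>s_0$ be regular and let $0<r<(s_0/s)^d$. Then $w-T$ is invertible on $W_r$ whenever $|w|=s$.
\end{lem}
\begin{proof}
Let $q$ tend to infinity through the continued fraction denominators of $\xi$, and let $N=\lfloor q/(20d)\rfloor$. All terms $o(N)$ below are uniform in $n<N$, $k<q$ and $w$.

For $n<N$, Cramer's rule and (\ref{eq:block}) show that $Q_n:=D_NF_n$ is a matrix polynomial of degree at most $dN$. For $0\leq k<q$, the matrix $\beta^{-k}F_n(\beta^{-k}\lambda)$ is a block of $(\lambda-T_{N+q})^{-1}$. By Lemma~\ref{lem:crit} its norm is at most $e^{o(N)}$. By the maximum principle and Corollary~\ref{cor:det} a), $|D_N(w)|\leq\Delta_0(s)^Ne^{o(N)}$ for $|w|\leq s$. Thus
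\[ \|Q_n(\beta^{-k}\lambda)\|\leq\Delta_0(s)^Ne^{o(N)}\qquad(0\leq k<q).\]
By Bernstein's inequality, the derivative of $t\mapsto Q_n(s_0e^{it})$ is bounded by $dN\max_{|w|=s_0}\|Q_n(w)\|$. Since $3\pi dN/q<1/2$, it follows from (\ref{eq:net}) that
\[ \max_{|w|=s_0}\|Q_n(w)\|\leq2\max_{0\leq k<q}\|Q_n(\beta^{-k}\lambda)\|.\]
Passing from $|w|=s_0$ to $|w|=s$ increases the maximum of $\|Q_n\|$ by a factor of at most $(s/s_0)^{dN}$. Dividing by $D_N(w)$ and using Corollary~\ref{cor:det} a) again, we find
\begin{equation}\label{eq:Fn}
\|F_n(w)\|\leq(s/s_0)^{dN}e^{o(N)}\qquad(|w|=s,\ n<N).
\end{equation}

Let $P(w,z)=\sum_{n<N}F_n(w)z^n$. By (\ref{eq:F}),
\[ wP(w,z)-m(z)P(w,\beta z)=I+Z(w,z),\]
where $-Z(w,z)$ consists of the terms of degree $\geq N$ in $z$ of $m(z)P(w,\beta z)$. Choose $R\in(r,1)$ with $(r/R)(s/s_0)^d<1$. By (\ref{eq:Fn}), for $|w|=s$,
\[ \|Z(w,\cdot)\|_r\leq(r/R)^N\|m\|_R\,N(s/s_0)^{dN}e^{o(N)}.\]
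Fix $q$ so large that the right-hand side is at most $1/2$. For $|w|=s$ define a bounded operator $G_w$ on $W_r$ by
\[ (G_wf)(z)=\sum_{k\geq0}\beta^{-k}z^kP(\beta^{-k}w,z)\widehat f(k).\]
By (\ref{eq:shift}),
\[ (w-T)G_wf-f=\sum_{k\geq0}z^kZ(\beta^{-k}w,z)\widehat f(k),\]
and this has norm at most $\frac12\|f\|_r$. So $(w-T)G_w$ is invertible and $w-T$ is surjective on $W_r$. It is injective because $w\notin E$.
\end{proof}

\begin{lem}\label{lem:flat}
Let $0<r<1$ and let $s$ be regular. If $w-T$ is invertible on $W_r$ whenever $|w|=s$, then $\Delta_r(s)=\Delta_0(s)$.
\end{lem}
\begin{proof}
The columns of $F(w,\cdot)$ are the images of constant functions under the resolvent of $T$ on $W_r$. So $w\mapsto F(w,\cdot)$ is continuous on $|w|=s$ for the norm $\|\cdot\|_r$. For $k\in\Z$ and $|z|\leq r$ let
\[ H_k(z)=\frac1{2i\pi}\int_{|w|=s}w^kF(w,z)\,dw.\]
By the Riemann--Lebesgue lemma, $s^{-k}\|H_k\|_r\to0$ as $|k|\to\infty$. Multiplying (\ref{eq:F}) by $w^{k-1}$ and integrating, we see that $H_k(z)-m(z)H_{k-1}(\beta z)$ equals $I$ for $k=0$ and vanishes otherwise. Hence, for $p\in\N$,
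\[ m_p(z)H_0(\beta^pz)=H_p(z),\qquad m_p(z)H_{-p}(\beta^pz)=H_0(z)-I.\]
With $V_p(z):=s^{-p}m_p(z)$ this gives
\begin{multline*}
(I-V_p(z))\big(H_0(\beta^pz)+s^pH_{-p}(\beta^pz)\big)\\
=I+\big(H_0(\beta^pz)-H_0(z)\big)+s^pH_{-p}(\beta^pz)-s^{-p}H_p(z).
\end{multline*}
Let $p\to\infty$ along a sequence for which $\beta^p\to1$. The right-hand side tends to $I$ uniformly on $|z|\leq r$, and the second factor on the left stays bounded. So there is $C\geq1$ such that, for large $p$ in this sequence, $I-V_p(z)$ is invertible with $\|(I-V_p(z))^{-1}\|\leq C$ for $|z|\leq r$.

All singular values of $I-V_p(z)$ are then at least $1/C$. Together with (\ref{eq:lip}) this yields
\[ \big|\Psi(V_p(z))-\log|\det(I-V_p(z))|\big|\leq d+d\log C\qquad(|z|\leq r).\]
The function $\log|\det(I-V_p)|$ is harmonic near the closed disc $|z|\leq r$. Therefore the mean of $\Psi(V_p)$ over $|z|=r$ differs from $\Psi(V_p(0))$ by a bounded amount. Divide by $p$ and apply Lemma~\ref{lem:lyap} a) with the radii $r$ and $0$.
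\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
1. Let $\lambda=0$. The operator $T$ is bijective if and only if $\det m$ has no zero in $\D$. Condition a) says that $\det m(0)\neq0$. Moreover $\Delta_r(0)=M_r^{(d)}$ is the geometric mean of $|\det m|$ over $|z|=r$. So the assertion follows from Jensen's formula. In the rest of the proof $s_0:=|\lambda|>0$.

2. Assume a) and b). Then $\lambda\notin E$. Fix $0<r<1$. By Lemma~\ref{lem:lyap} c), each $s>s_0$ close enough to $s_0$ is regular and satisfies $\Delta_r(s)=\Delta_0(s)$. The function $D_N\phi_{u,v}$ is a polynomial, so the logarithm of its modulus is majorized in $|w|<s$ by its Poisson integral. Thus
\begin{multline*}
\log|D_N(\lambda)\phi_{u,v}(\lambda)|\leq\max_{|w|=s}\log|D_N(w)|\\
+\frac{s+s_0}{s-s_0}\cdot\frac1{2\pi}\int_0^{2\pi}\log^+|\phi_{u,v}(se^{it})|\,dt.
\end{multline*}
By Lemma~\ref{lem:prox} the last term is $o(N)$, uniformly in $u,v$. Taking the supremum over $u,v$ and using both parts of Corollary~\ref{cor:det}, we get
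\[ \limsup_{N\to\infty}\|(\lambda-X_N)^{-1}\|^{1/N}\leq\frac{\Delta_0(s)}{\Delta_0(s_0)}.\]
Let $s\downarrow s_0$. Then (\ref{eq:scale}) gives $\limsup\|(\lambda-T_N)^{-1}\|^{1/N}\leq1/r$. Since $r<1$ is arbitrary, $\lambda\in\rho(T)$ by Lemma~\ref{lem:crit}.

3. Assume $\lambda\in\rho(T)$. Condition a) holds by Lemma~\ref{lem:crit}. Fix $0<r<1$. Each $s>s_0$ close enough to $s_0$ is regular and satisfies $r<(s_0/s)^d$. For such $s$, Lemmas~\ref{lem:circle} and~\ref{lem:flat} give $\Delta_r(s)=\Delta_0(s)$. Both sides are continuous in $s$, so b) follows.
\end{proof}

The shape of the spectrum can be read off from the theorem.

\begin{cor}\label{cor:annuli}
Let $M_1^{(k)}:=\sup_{r<1}M_r^{(k)}\in[0,\infty]$. Apart from the point $0$, which lies in $\sigma(T)$ if and only if $\det m$ has a zero, $\sigma(T)$ is the union of the sets $\mu_1\Sigma_\beta,\dots,\mu_d\Sigma_\beta$ and of the sets
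\[ \big\{\lambda\neq0:M_1^{(k)}|\lambda|^{d-k}>\Delta_0(|\lambda|)\big\},\qquad k=1,\dots,d.\]
Each of the latter is empty or of the form $\{a<|\lambda|<b\}$ with $0\leq a<b\leq\infty$.
\end{cor}
\begin{proof}
The first assertion restates Theorem~\ref{th:main}. The second holds because $\log\Delta_0(s)$ is a convex function of $\log s$.
\end{proof}

\begin{exam}\label{ex:annulus}
Let $|a|>1$ and
\[ m(z)=\begin{pmatrix}az&-1\\1&0\end{pmatrix}.\]
Then $\det m\equiv1$ and $m(0)$ has the eigenvalues $\pm i$. The upper left entry of $m_p$ is a polynomial of degree $p$ whose leading coefficient has modulus $|a|^p$. As in Herman's argument \cite{He83}, Jensen's formula gives $M_r^{(1)}\geq|a|r$. So $\Lambda:=M_1^{(1)}$ lies in $[|a|,|a|+1]$, and
\[ \sigma(T)=\{\lambda\in\C:\Lambda^{-1}<|\lambda|<\Lambda\}.\]
Thus for $d\geq2$ the spectrum is not determined by $m(0)$ and $\beta$, even if $m$ is everywhere invertible.
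\end{exam}

\section{The spectrum for scalar weights}\label{sec:6}
We return to $d=1$ and to the numbers $M_r$ and $M_1$ of the introduction.

\begin{thm}\label{th:scalar}
Let $\beta\in\T$ be aperiodic, let $0\neq m\in\Hol(\D)$, and let $T$ act on $\Hol(\D)$ by $(Tf)(z)=m(z)f(\beta z)$.
\begin{itemize}
\item[a)] If $m$ has no zero in $\D$, then $\sigma(T)=m(0)\Sigma_\beta$.
\item[b)] If $m$ has a zero in $\D$, then $\sigma(T)=\{\lambda\in\C:|\lambda|<M_1\}$.
\end{itemize}
In both cases $\sigma_W(T)=\overline{\sigma(T)}$.
\end{thm}
\begin{proof}
Here $M_r^{(1)}=M_r$, so $\Delta_r(s)=\max(s,M_r)$ and $\Delta_0(s)=\max(s,|m(0)|)$. If $m$ has no zero, then $M_r=|m(0)|$ for all $r$, and condition b) of Theorem~\ref{th:main} always holds. If $m$ has a zero, then $M_1>|m(0)|$ by Jensen's formula. In this case condition b) fails exactly when $|\lambda|<M_1$, and this disc contains $m(0)\Sigma_\beta$. The last assertion is Theorem~\ref{th:W}.
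\end{proof}

\begin{rem}\label{rem:size}
The set $\Sigma_\beta$ contains the dense $G_\delta$ subset of $\T$ formed by all $\zeta$ with $|\zeta-\beta^n|<e^{-n}$ for infinitely many $n$. In particular it is uncountable. Up to a countable set, it is the union over $l\in\N$ of the sets where $|\zeta-\beta^n|<e^{-n/l}$ infinitely often. Each of these has Hausdorff dimension $0$, hence so has $\Sigma_\beta$. Consequently, in Theorem~\ref{th:scalar} the spectrum is never closed unless it is all of $\C$.
\end{rem}

Part a) of the theorem cannot be obtained from a similarity.

\begin{exam}\label{ex:liouville}
Let $\beta$ be aperiodic with $\liminf|1-\beta^n|^{1/n}<1$, and let $m(z)=\exp(z/(1-z))$. The series $\sum_{n\geq1}z^n/(1-\beta^n)$ has radius of convergence less than $1$. By \cite[Theorem 3.7 b)]{ABCC}, $T$ has no eigenvalue, so it is not similar to a multiple of the unweighted rotation. Nevertheless $\sigma(T)=\Sigma_\beta$.
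\end{exam}

In case b) we can say precisely how invertibility fails. The proof transfers to $\Hol(\D)$ an index argument which is familiar in Banach spaces; compare \cite{DGZ,KO}. It also gives a second proof that the open disc is contained in the spectrum.

\begin{prop}\label{prop:codim}
Let $\beta$ be aperiodic and let $0\neq m\in\Hol(\D)$ have $\nu\in\N\cup\{\infty\}$ zeros in $\D$, counted with multiplicities. If $|\lambda|<M_1$, then $\lambda-T$ is injective and its range is closed of codimension $\nu$.
\end{prop}
\begin{proof}
We consider only radii $r<1$ such that $M_r>|\lambda|$ and $m$ has no zero on $|z|=r$. There are such radii arbitrarily close to $1$. Let $A_r$ be the disc algebra of $r\D$, and let $\nu(r)$ be the number of zeros of $m$ in $r\D$.

By (\ref{eq:weyl}), $\min_{|z|=r}|m_p(z)|>|\lambda|^p$ for large $p$. Hence for $|w|\leq|\lambda|$ the operator $w^p-T^p$, and so also $w-T$, is bounded below on $A_r$. The index is constant along a continuous path of semi-Fredholm operators \cite[Theorem IV.5.17]{Kato}. Therefore $(\lambda-T)A_r$ is closed and has the same codimension as $TA_r=mA_r$, namely $\nu(r)$.

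In particular, $\lambda-T$ is injective on $\Hol(\D)$. Let $Y_r$ be the space of all $g\in\Hol(\D)$ whose restriction belongs to $(\lambda-T)A_r$. It is closed, and it has codimension $\nu(r)$ because the polynomials are dense in $A_r$. The spaces $Y_r$ decrease as $r$ increases. By injectivity, the solutions on different discs agree where both are defined. So the range of $\lambda-T$ is $\bigcap_rY_r$, which is closed and of codimension $\sup_r\nu(r)=\nu$.
\end{proof}

\section{The case of elliptic automorphisms}\label{sec:7}
Finally, let $\varphi$ be an automorphism of $\D$ with a fixed point $\alpha\in\D$. Put $\beta=\varphi'(\alpha)$ and $\psi(z)=(\alpha-z)/(1-\overline\alpha z)$, so that $\psi\circ\varphi\circ\psi(z)=\beta z$. As in \cite[Section 8]{ABCC}, composition with $\psi$ conjugates the operator $Tf=m\cdot(f\circ\varphi)$ to the weighted rotation with weight $m\circ\psi$. Theorems~\ref{th:W} and~\ref{th:scalar} therefore take the following form.

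\begin{thm}\label{th:elliptic}
Let $0\neq m\in\Hol(\D)$. Then $\sigma_W(T)=\overline{\sigma(T)}$. If $\varphi'(\alpha)$ is not a root of unity, the following holds.
\begin{itemize}
\item[a)] If $m$ has no zero in $\D$, then $\sigma(T)=m(\alpha)\Sigma_{\varphi'(\alpha)}$.
\item[b)] If $m$ has a zero in $\D$, then $\sigma(T)=\{\lambda\in\C:|\lambda|<R\}$, where
\[ R=\sup_{0<r<1}\exp\left(\frac1{2\pi}\int_0^{2\pi}\log|m(\psi(re^{it}))|\,dt\right)\in(0,\infty].\]
\end{itemize}
\end{thm}

For $\varphi$ of finite order the spectrum is given by \cite[Proposition 3.2]{ABCC}. So both spectra on $\Hol(\D)$ are now known for every elliptic automorphism and every weight.

\end{document}
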